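\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\od}{{\rm od}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\title{On a buried obstacle in a layered medium which returns no echo to a plane wave over a finite time interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The inverse problem of reflection imaging for the wave equation with a potential is considered in a two layered medium. A plane wave with an arbitrary profile is sent from above and is recorded in the whole upper half-space up to a time $T$. It is shown that these data do not determine the potential in the region which the wave has visited and returned from. Two real, smooth and arbitrarily small potentials are constructed which differ only in a thin slab, at a depth strictly less than $T/2$, and which give exactly the same data. The same holds for a half-space with a free surface. Thus uniqueness for the classical one-wave problem with finite observation time, which is known for horizontally analytic potentials, fails for smooth ones. Without a sign condition, even the presence of a buried obstacle may be undetectable after the round trip time. The proof uses the waves reflected back down by the interface to cancel the echo of the obstacle.
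\end{abstract}

\section{Introduction and the statement of the result}

The time domain enclosure method finds the distance to a hidden obstacle from one wave recorded for a finite time. For an obstacle under a flat interface this was done by Ikehata and Kawashita \cite{IK} and, when total reflection occurs, by Ikehata, Kawashita and Kawashita \cite{IKW}. They prove that the obstacle appears in the data as soon as the observation time exceeds the round trip time, provided that its contrast has {\it one sign}. Less regular obstacles and cavities of mixed types are studied in \cite{KK1,KK2}.

Behind these results lies the basic question of reflection imaging. If no sign is assumed, does one wave determine the part of the medium from which it has had time to return? We show that the answer is negative, already for a plane wave and a small smooth potential.

Write $x=(x',x_3)$ and $\R^3_\pm=\{\pm x_3>0\}$. Let $\gamma_0=\gamma_+>0$ in $\R^3_+$, and normalize the lower speed so that $\gamma_0=1$ in $\R^3_-$. Let $q\in C^\infty(\overline{\R^3_-})$ be real and bounded, and put $q=0$ in $\R^3_+$. For a profile $f\in C^\infty(\R)$ vanishing on $(-\infty,0]$, let $u_q$ be the solution of
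\begin{equation}\label{two}
\left\{\begin{array}{ll}
(\partial_t^2-\nabla\cdot\gamma_0\nabla+q)u=0&\text{in }\R\times\R^3,\\
u=f(t+x_3/\sqrt{\gamma_+})&\text{for }t<0.
\end{array}\right.
\end{equation}
We treat at the same time the half-space with a free surface, which we call the case $\gamma_+=0$:
\begin{equation}\label{free}
\left\{\begin{array}{ll}
(\partial_t^2-\Delta+q)u=0&\text{in }\R\times\R^3_-,\\
\partial_{x_3}u=f'(t)\ \text{ on }x_3=0,&u=0\ \text{ for }t<0.
\end{array}\right.
\end{equation}

\medskip\noindent
{\bf Problem.} Do the values of $u_q$ for $x_3\ge0$ and $t<T$ determine $q$ in the slab $-T/2<x_3<0$?
\medskip

The data and the unknown both depend on three variables. If $q$ depends only on $x_3$, the answer is positive by the one-dimensional theory. The multidimensional problem has long been open; see the accounts in \cite{Kl} and \cite[Section 1.1]{RS}. The known positive results are stated for a homogeneous space or half-space. Sacks and Symes \cite{SS} treated the linearization at a stratified medium. Romanov \cite{R1,R2} proved local solvability and uniqueness for potentials which are {\it analytic} in $x'$. Rakesh and Sacks \cite{RSa} proved uniqueness for a point source when the angular derivatives of the difference of the potentials are controlled. Klibanov \cite{Kl} replaced the horizontal derivatives by finite differences. Rakesh and Salo \cite{RS} determined a compactly supported potential from two opposite plane waves, by adapting the method of \cite{BK}. In the negative direction, Ramm \cite{Ra} found two constant speeds with the same surface data, for a source built after the speeds are chosen. We know of no earlier counterexample with a plane wave source.

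Our result is the following.

\begin{Thm}\label{main}
Let $\gamma_+\ge0$, $\gamma_+\ne1$ and $2l<T<3l$. For any $\varepsilon>0$ and any integer $N\ge0$ there exist real potentials $q\ne\tilde q$ in $C^\infty(\overline{\R^3_-})$, periodic in $x'$ and of $C^N$ norm less than $\varepsilon$, with the following properties.
\par\noindent
(1) Both vanish for $x_3\le-l-\varepsilon$, and $q=\tilde q$ for $x_3\ge-l$.
\par\noindent
(2) For every profile $f$,
$$
u_q(t,x)=u_{\tilde q}(t,x)\qquad\text{if }x_3\ge-l\ \text{ and }\ t+\max\{-x_3,0\}<T.
$$
In particular, the answer to the Problem is negative for every $T>0$.
\end{Thm}

Regard $q$ as a known background and ${\rm supp}(\tilde q-q)$ as the obstacle. For small $\varepsilon$ the wave has time to cross the whole obstacle and come back. Yet every indicator function computed from the data is the same with and without the obstacle. By (2), this remains so even for receivers placed at depth $l$, however thin the obstacle is. If the wave is observed only on a bounded set, as in \cite{IK,IKW}, then by finite propagation speed we may cut off $q$ and $\tilde q$ for large $|x'|$ and obtain compactly supported examples.

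We note the limits of the theorem. The unknown is a coefficient of order zero, whereas in \cite{IKW} it is in the principal part. The proof needs a finite $T$ and a reflecting plane $x_3=0$. It does not decide the cases $T=\infty$ or $\gamma_+=1$.

We now reduce Theorem \ref{main} to two propositions. By a dilation we assume $l=1$, and we fix $\sigma$ with $T-2<\sigma<1$. For a small $\kappa\in(0,1]$ put
$$
z=-x_3,\qquad s=t-z,\qquad y=\kappa x'\in\T^2=(\R/2\pi\Z)^2 .
$$
In $z>0$ the wave operator becomes $L=2\partial_s\partial_z-\partial_z^2-\kappa^2\Delta_y$. There $u_q$ is a constant multiple of the convolution in $s$ of $f$ with the {\it impulse response} $\delta(s)+a$, where $a=0$ if $q=0$.

We write $v=\sum_{k\in\Z^2}v_ke^{ik\cdot y}$ and denote by $\hat v(\tau)$ the Laplace transform in $s$. Estimates are made on the line $\re\tau=1$ unless otherwise stated. Let $\lambda=\lambda_k(\tau)=\sqrt{\tau^2+\kappa^2|k|^2}$ with $\re\lambda>0$. Comparing the real and imaginary parts of $\lambda^2$ and $\tau^2$ gives
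\begin{equation}\label{lam}
\re\lambda\ge1,\quad|\lambda|\re\lambda\ge|\tau|,\quad
|\tau-\lambda|\le\kappa|k|,\quad|\tau+\lambda|\ge\max\{|\tau|,\kappa|k|\}.
\end{equation}
Let $H$ be the Heaviside function. The forward fundamental solution $G$ of $L$ in the whole space acts on $v_k$ and on $\hat v_k$ by convolution with
\begin{equation}\label{G}
\tfrac12H(s)H(s+2z)J_0\big(\kappa|k|\sqrt{s(s+2z)}\big)
\quad\text{and}\quad\frac{e^{\tau z-\lambda|z|}}{2\lambda},
\end{equation}
respectively. Both kernels are bounded by $1/2$.

Put $\Lambda_0=(2\Z)^2$ and $\Lambda_1=(2\Z+1)^2$. We call $v$ {\it even} if its frequencies $k$ lie in $\Lambda_0$, and {\it odd} if they lie in $\Lambda_1$. All functions below have the form $v^{\rm ev}+v^\od$. The translation $y\mapsto y+(\pi,0)$ changes the sign of $v^\od$. We shall find a potential which is not even but whose reflected wave is even.

The letter $n$ always denotes an odd integer. Let
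$$
\mathcal S=\{\pm2\lfloor j^{3/2}\rfloor\mid j=0,1,2,\dots\}.
$$
List the points of $\mathcal S^2$ with positive coordinates as $m_1,m_3,m_5,\dots$ in order of increasing length, and put $m_{-n}=-m_n$. Then $|m_n|\le C|n|^{3/4}$. For small $\kappa$ define the real even solution of $LU=0$
$$
U=\sum_nU_n(z)e^{i(ns+m_n\cdot y)},\qquad U_n(z)=e^{-|n|^{4/5}+i\theta_n(z-1)},
$$
where $\theta_n=n-n\sqrt{1-\kappa^2|m_n|^2/n^2}$. In this downgoing wave each time frequency has its own horizontal frequency. If the $V_k(s,z)$ are entire functions, put
$$
\|V\|_{\mathcal O}=\sum_ke^{|k|/2}\sup\{|V_k(s,z)|\mid(s,z)\in\C^2,\ |s|,|z|\le3\}.
$$

\begin{Prop}\label{tail}
For any $\delta_0>0$ there exists $\kappa>0$ with the following property. For all small $\alpha>0$ there is a real even $p\in C^\infty([0,\infty)\times\T^2)$, vanishing for $z\ge1/2$ and with $\|p\|_{C^N}\le C_N\alpha$ for all $N$, whose impulse response $u_*=\delta(s)+a$ satisfies
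\begin{gather}
\hat a_k(\tau,z)=e^{(\tau-\lambda)(z-1)}\hat a_k(\tau,1)\ \ (z\ge1),\qquad
\sum_ke^{|k|}\sup_\tau|\hat a_k(\tau,1)|\le1,\label{t1}\\
a=\alpha(U+V_0)\ \ (0<s<\sigma,\ 1\le z\le2),\qquad\|V_0\|_{\mathcal O}\le\delta_0.\label{t2}
\end{gather}
\end{Prop}

\begin{Prop}\label{layers}
There exists $\delta_0>0$, independent of $\kappa$ and $\alpha$, with the following property. Let $u_*=\delta(s)+a$ be real and even, vanish for $s<0$, and satisfy (\ref{t1}) and (\ref{t2}). For any $\varepsilon\in(0,1)$ and $N$ there are real $g,h\in C^\infty(\R\times\T^2)$, supported in $1\le z\le1+\varepsilon$ and of $C^N$ norm less than $\varepsilon$, such that $g$ is even, $h$ is odd, $h\ne0$, and the solution of
\begin{equation}\label{LS}
u=u_*-G((g+h)u)
\end{equation}
satisfies $u^\od=0$ for $z=1$ and $s<T-2$.
\end{Prop}

\noindent
Proof of Theorem \ref{main}. Take $p$, $g$ and $h$ from the propositions, all sufficiently small, and put $q=p+g+h$ and $\tilde q=p+g-h$. By (\ref{G}), the last term of (\ref{LS}) vanishes for $z\le1/2$ and $s<1$. So during this time it meets neither $p$ nor the plane $z=0$. The region $t<1+\max\{z,0\}$ contains the causal past of each of its points. Hence $u$ is the impulse response of $q$ for $z>0$ and $s<1$.

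Since $\tilde q$ is the translate of $q$, we have $u_q-u_{\tilde q}=2u_q^\od$. This vanishes for $z=1$ and $t<T-1$. In $z<1$ it solves the homogeneous form of (\ref{two}) or (\ref{free}) with the potential $p$. Finite propagation speed for the Dirichlet problem in $z<1$ gives (2).\fin

The rest of the paper proves the propositions. In section \ref{s2} the tail $U$ is produced by waves which are scattered upward by $p$ and reflected downward at $z=0$. In section \ref{s3} we show that every odd source in a Gevrey class is obtained by applying a symmetric differential operator of infinite order in $y$ to this tail. In section \ref{s4} we imitate such an operator by the beat of two rapidly oscillating potentials in a thin layer. That layer cancels almost all of the odd echo from below, and the next layer above it cancels almost all of what remains.

Cancelling an error by products of fast oscillations is an idea of Nash \cite{Na}. Layers accumulating at a hypersurface are familiar from counterexamples to unique continuation such as \cite{AB}. The computation of the beat is the usual second order averaging, as in \cite{SW}. The use of horizontally analytic norms in section \ref{s2} follows \cite{R1}.

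\section{Construction of the tail of the transmitted wave}\label{s2}

In this section the constants are independent of small $\kappa$. The impulse response of $p$ is determined in $z\ge0$ by $\hat a=-G^R(p(1+\hat a))$, where $G^R$ acts on the $k$th coefficient with the kernel
\begin{equation}\label{GR}
e^{\tau(z-z')}\frac{e^{-\lambda|z-z'|}+Re^{-\lambda(z+z')}}{2\lambda},\qquad
R=\frac{\lambda-\sqrt{\gamma_+\tau^2+\gamma_+^2\kappa^2|k|^2}}
{\lambda+\sqrt{\gamma_+\tau^2+\gamma_+^2\kappa^2|k|^2}}.
\end{equation}
For $\re\tau\ge1$ the two square roots lie in the same closed quadrant, so $|R|\le1$.

Near $\tau=\infty$, the functions $\lambda/\tau$ and $R$ are holomorphic in $\kappa^2|k|^2/\tau^2$. Moreover $R(\infty)=(1-\sqrt{\gamma_+})/(1+\sqrt{\gamma_+})\ne0$; this is the only use of $\gamma_+\ne1$. Choose $C_0\ge10$ so large that, with $\rho_k=\max\{1/2,C_0\kappa|k|\}$, the continued functions satisfy
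\begin{equation}\label{inf}
C^{-1}\le|R|\le C,\qquad|\lambda-\tau|\le\kappa^2|k|^2/|\tau|\qquad(\tau\in\C,\ |\tau|\ge\rho_k).
\end{equation}

We call $(n,k)$ {\it fast} if $|n|\ge2\rho_k$. Suppose that $m(\tau)$ vanishes at infinity and is holomorphic in $|\tau|\ge\rho_k$, except possibly for a simple pole at $in$ with $(n,k)$ fast. By the residue theorem, its inverse Laplace transform for $s>0$ is
\begin{equation}\label{res}
e^{ins}\,{\rm Res}_{\tau=in}m+\frac1{2\pi i}\int_{|\tau|=\rho_k}e^{\tau s}m(\tau)\,d\tau.
\end{equation}
The last term is entire. For $|s|\le3$ it is bounded by $Ce^{C\kappa|k|}\max_{|\tau|=\rho_k}|m|$.

Let $X$ and $Y$ be the spaces of real even functions with the norms
$$
\|p\|_X=\sum_ke^{|k|}\|p_k\|_{L^2(0,1/2)},\qquad
\|b\|_Y=\sum_ke^{|k|}\|b_k\|_{H^1(0,\sigma)}.
$$
Elements of $X$ are extended by zero to $z>1/2$. On $0<s<\sigma$ write $a|_{z=1}=\mathcal Tp+\mathcal N(p)$, where $\mathcal Tp$ is the term linear in $p$.

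\begin{Lemma}\label{lin}
There is a linear map $E:Y\to X$ with $\|(Eb)_k\|_{H^N(0,\infty)}\le C_N\|b_k\|_{H^{N+1}}$ for all $N\ge0$ and $\mathcal TEb=b+\mathcal Rb$. Here $(\mathcal Rb)_k$ is entire and
\begin{equation}\label{rem}
\sup_{|s|\le3}|(\mathcal Rb)_k|\le Ce^{C\kappa|k|}\|b_k\|_{H^1}.
\end{equation}
For fixed $b$ and $k$, the left side tends to zero as $\kappa\to0$.
\end{Lemma}

\noindent
Proof. By Seeley's extension operator \cite{Se} and a cutoff, extend $b_k$ to a function with $b_k(s+\pi)=-b_k(s)$, boundedly in every $H^N$. Write $b_k=\sum_nb_{n,k}e^{ins}$, so that $\sum_n|b_{n,k}|\le C\|b_k\|_{H^1}$. For fast $(n,k)$ define
$$
i\zeta_{n,k}=(\tau+\lambda)|_{\tau=in},\qquad
c_{n,k}=-2(\tau+\lambda)R^{-1}e^{\lambda-\tau}|_{\tau=in}.
$$
Take a real smooth $\chi$ which equals $1$ on $[0,\sigma/2]$ and vanishes for $z\ge1/2$. Take a real $\chi_1\in C_0^\infty(\sigma/2,1/2)$ with integral $1$. Put
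$$
(Eb)_k=\chi(z)\sum_{(n,k)\ \rm fast}c_{n,k}b_{n,k}e^{i\zeta_{n,k}z}+c_k\chi_1(z),
$$
where $c_k$ is fixed by $\int(Eb)_k\,dz=-2b_k(0)$. This function is real and even. For each $k$ the $\zeta_{n,k}$ are real and at least $2$ apart, and $|\zeta_{n,k}|+|c_{n,k}|\le C|n|$. The upper $L^2$ bound for exponential sums with separated frequencies \cite{In} gives the estimates of $E$.

For $p=Eb$, the transform of $(\mathcal Tp)_k$ is
\begin{equation}\label{T}
-\frac{e^{\tau-\lambda}}{2\lambda}\int_0^\infty e^{(\lambda-\tau)z}p_k\,dz
-\frac{Re^{\tau-\lambda}}{2\lambda}\int_0^\infty e^{-(\tau+\lambda)z}p_k\,dz.
\end{equation}
By (\ref{res}), the first term gives an entire function with the bound (\ref{rem}).

For $s<\sigma$ the second term involves only the values of $p$ on $[0,\sigma/2]$. So we may replace $\chi$ by $1$ and $\chi_1$ by $0$ in it. The coefficient of $b_{n,k}$ then becomes
$$
-\frac{c_{n,k}Re^{\tau-\lambda}}{2\lambda(\tau+\lambda-i\zeta_{n,k})}.
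$$
The function $\tau+\lambda$ is injective, since $(\lambda+\tau)(\lambda-\tau)=\kappa^2|k|^2$. Hence the only pole in $|\tau|\ge\rho_k$ is $in$, and the residue there is $1$. On $|\tau|=\rho_k$ we have $|\tau+\lambda-i\zeta_{n,k}|\ge|n|/2$. Thus (\ref{res}) gives $e^{ins}$ plus an entire function bounded by $Ce^{C\kappa|k|}$ for $|s|\le3$. If $(n,k)$ is not fast, then $e^{ins}$ itself has this bound. This proves (\ref{rem}).

Every $(n,k)$ is fast for small $\kappa$, and the above sums converge uniformly in $\kappa$. Hence $(\mathcal Rb)_k$ is continuous at $\kappa=0$, uniformly for $|s|\le3$. At $\kappa=0$ we have $p_k(z)=-4R^{-1}b_k'(2z)$ on $[0,\sigma/2]$, and (\ref{T}) gives
$$
(\mathcal Tp)_k(s)=-\frac12\int_0^\infty p_k\,dz-\frac R2\int_0^{s/2}p_k\,dz=b_k(s).
$$
So $\mathcal Rb=0$ at $\kappa=0$.\fin

In the next lemma and its application, a function is said to be of class $H^N$ or $C^N$ if these norms of its coefficients are summable against $e^{\theta|k|}$ for every $\theta<1$. This convention respects products and is not affected by powers of $|k|$.

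\begin{Lemma}\label{nonlin}
For small $p,\tilde p\in X$ we have $\sum_ke^{|k|}\sup_\tau|\hat a_k(\tau,1)|\le C\|p\|_X$ and
\begin{equation}\label{quad}
\|\mathcal N(p)-\mathcal N(\tilde p)\|_Y\le C(\|p\|_X+\|\tilde p\|_X)\|p-\tilde p\|_X.
\end{equation}
If $p$ is also of class $H^N(0,\infty)$, then $\mathcal N(p)$ is of class $H^{N+2}(0,\sigma)$. Its norms are $O(\alpha)$ if those of $p$ are $O(\alpha)$.
\end{Lemma}

\noindent
Proof. By (\ref{lam}) and (\ref{GR}), on $0\le z\le1$ the operator $G^R$ has norm at most $|\lambda|^{-1}$ from $L^1$ to $L^\infty$, and at most $C|\tau|^{-1}$ on $L^2$. The first bound shows that $\hat a=\sum_{j\ge1}(-G^Rp)^j1$ converges and gives the first assertion. The second shows that $a$ is of class $L^2$.

In a term with $j\ge2$, use the $L^2$ bound for the second $G^R$ from the left and the other bound elsewhere. The $k$th coefficient at $z=1$ is then at most $|\lambda_k|^{-1}|\tau|^{-1}A_k$, where $\sum e^{|k|}A_k\le C\|p\|_X^j$. Since $\lambda^2=(\tau-i\kappa|k|)(\tau+i\kappa|k|)$, the Schwarz inequality gives $\int|\lambda|^{-2}\,d\im\tau\le\pi$. By Plancherel's theorem the term is a $j$-linear map from $X$ to $Y$ of norm at most $C$. This proves (\ref{quad}).

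In the time domain the kernel of $G^R$ is
$$
H(s-2\max\{z'-z,0\})\Gamma^1_k+H(s-2z')\Gamma^2_k.
$$
Here $\Gamma^1_k$ is the Bessel kernel in (\ref{G}), and $\Gamma^2_k$ is the inverse transform of $Re^{(\tau-\lambda)(z+z')}/(2\lambda)$ at $s-2z'$. The latter is an integral over the boundary of $\{|\tau|\le C(1+|k|^2),\ \re\tau\le1\}$, where the symbol is bounded by (\ref{lam}) and (\ref{inf}). So on the relevant regions each derivative of $\Gamma^1_k$ and $\Gamma^2_k$ grows at most polynomially in $k$. Omitting $k$, we have on $[0,\sigma]\times[0,1]$
\begin{align*}
-a(s,z)={}&\int_0^{z+s/2}\Gamma^1p\,dz'+\int_0^{s/2}\Gamma^2p\,dz'\\
&+\int_0^s\!\!\int_0^{z+(s-s')/2}\Gamma^1pa\,dz'ds'
+\int_0^s\!\!\int_0^{(s-s')/2}\Gamma^2pa\,dz'ds'.
\end{align*}

The single integrals are of class $C^N\cap H^{N+1}$. The double integrals are continuous, since $pa\in L^1$. Hence $a$ is continuous and $pa\in L^2$. The first derivatives of the double integrals are integrals of $pa$ over segments, plus double integrals of the same form. So the double integrals are of class $H^1$, and they are of class $C^j\cap H^{j+1}$ whenever $pa$ is of class $C^{j-1}\cap H^j$. By induction, $a$ is of class $C^N\cap H^{N+1}$.

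Now $-\mathcal N(p)$ is the sum of the double integrals at $z=1$, where the first runs over all $0<z'<1/2$. Up to smooth factors and more regular terms, $\partial_s^2\mathcal N(p)$ consists of
$$
\int_0^{1/2}p(z')\partial_sa(s,z')\,dz',\quad p(\tfrac s2)a(0,\tfrac s2),\quad
\int_0^{s/2}p(z')\partial_sa(s-2z',z')\,dz'.
$$
After $N$ more differentiations, the integrals contain at most $N+1$ derivatives of $a$. The boundary terms contain at most $N$ derivatives of $a$ and of $p$. All of them are in $L^2$, with the asserted bounds.\fin

\noindent
Proof of Proposition \ref{tail}. Put $b^0=U|_{z=1}$, which does not depend on $\kappa$. Since $|m_n|\le C|n|^{3/4}$, we have $\sum e^{|k|}\|b_k^0\|_{H^N}<\infty$ for all $N$. For small $\alpha$, the contraction principle and (\ref{quad}) give $b\in Y$ with
$$
b=\alpha b^0-\mathcal N(Eb),\qquad\|b-\alpha b^0\|_Y\le C\alpha^2.
$$
Let $p=Eb$. If $p$ is of class $H^N$, then $b$ is of class $H^{N+2}$, and so $p$ is of class $H^{N+1}$. Hence $p$ is smooth and $\|p\|_{C^N}\le C_N\alpha$. Property (\ref{t1}) follows from (\ref{GR}) and Lemma \ref{nonlin}.

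By construction, $a|_{z=1}=\alpha b^0+\mathcal Rb$ for $0<s<\sigma$. We apply the causal multiplier $e^{(\tau-\lambda)(z-1)}$ to the right side. For small $\kappa$ all $(n,m_n)$ are fast. By (\ref{res}), at $k=m_n$ the function $e^{ins}$ is sent to $e^{i\theta_n(z-1)}e^{ins}$ plus an entire function of $(s,z)$. For $|s|,|z|\le3$ this entire function is bounded by $Ce^{C\kappa|k|}$, and it tends to zero with $\kappa$.

Also, $e^{(\tau-\lambda)(z-1)}-1$ is the transform of an entire kernel with the same bound. So $(\mathcal Rb)_k$ is sent to an entire function, at the cost of a factor $Ce^{C\kappa|k|}$. By Lemma \ref{lin} and dominated convergence, $a=\alpha(U+V_0)$ with $\|V_0\|_{\mathcal O}\le o(1)+C\alpha$, where $o(1)\to0$ as $\kappa\to0$ independently of $\alpha$. This gives (\ref{t2}).\fin

\section{Conversion of the tail into a given source}\label{s3}

For an interval $J\subset[1,2]$ and $1\le r\le2$ put
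$$
\|v\|_{r,J}=\sum_k\sum_{N\ge0}\Big(\frac{r^N}{N!}\Big)^{8/7}\sup_J|\partial_z^Nv_k|.
$$
We omit $J$ when it is clear. The Leibniz rule and $(N+1)\mu(r-\mu)^N\le r^{N+1}$ give
\begin{equation}\label{alg}
\|vw\|_r\le\|v\|_r\|w\|_r,\qquad\|\partial_zv\|_{r-\mu}\le\mu^{-8/7}\|v\|_r.
\end{equation}
We have $\|e^{\zeta z}\|_{r,J}=\Theta_r(|\zeta|)\sup_J|e^{\zeta z}|$, where $\Theta_r(x)=\sum_N(r^N/N!)^{8/7}x^N$. Comparison with the exponential series gives $\frac14e^{rx^{7/8}/2}\le\Theta_r(x)\le e^{2rx^{7/8}}$ for all $r>0$. The binomial theorem gives $\Theta_{r-\mu}\Theta_\mu\le\Theta_r$. Hence
\begin{equation}\label{Th}
\Theta_{r-\mu}(x)\le4e^{-\mu x^{7/8}/2}\Theta_r(x).
\end{equation}
For $F=\sum F_{n,k}(z)e^{i(ns+k\cdot y)}$ put
$$
\|F\|^*_{r,J}=\sum_{n,k}e^{|n|^{5/6}+2|k|^{5/6}}\|F_{n,k}\|_{r,J}.
$$
A function supported in $-1<s<2$ has such an expansion on that interval, with $F_{n,k}=\pi^{-1}\int F_ke^{-ins}ds$.

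\begin{Lemma}\label{conv}
There are $\delta_1>0$ and $C$, independent of $\kappa$, $r$ and $J$, with the following property. Let $V$ be real and even with $\|V\|^*_{r,J}\le\delta_1$. Let $F$ be real and odd with $\|F\|^*_{r,J}<\infty$, and let $F$ vanish for $z$ outside a closed interval $J'\subset J$. Then there are functions $Q_\ell(\xi)=Q_\ell(\xi;z)$ $(\ell\in\Lambda_1)$, entire in $\xi\in\C^2$ and vanishing for $z\notin J'$, and numbers $b_\ell=b_{-\ell}\ge0$ such that
\begin{gather}
Q_\ell(\xi)=Q_\ell(-\xi-\ell)=\overline{Q_{-\ell}(-\bar\xi)},\qquad Q_\ell(0)=0,\label{sym}\\
\|Q_\ell(\xi)\|_r\le b_\ell e^{C|\xi|^{2/3}},\qquad\sum_\ell e^{|\ell|^{5/6}}b_\ell\le C\|F\|_r^*,\label{Qb}
\end{gather}
and the operator $Qv=\sum_{\ell,m}Q_\ell(m)v_me^{i(m+\ell)\cdot y}$ satisfies $Q(U+V)=F$.
\end{Lemma}

\noindent
Proof. Write $m_n=(m_{n,1},m_{n,2})$ and define
$$
\pi_n(\xi)=\prod_{j=1}^2\ \prod_{\varsigma\in\mathcal S\setminus\{m_{n,j}\}}
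\frac{\xi_j-\varsigma}{m_{n,j}-\varsigma},\qquad
\Pi_{n,\ell}(\xi)=\pi_n(\xi)\frac{\pi_n(-\xi-\ell)}{\pi_n(-m_n-\ell)}.
$$
The last denominator is not zero, because both coordinates of $m_n+\ell$ are odd. The function $\Pi_{n,\ell}$ is invariant under $\xi\mapsto-\xi-\ell$. It equals $1$ at $m_n$ and $0$ at all other points of $\mathcal S^2$.

An interval of length $\rho\ge1$ contains at most $C\rho^{2/3}$ points of $\mathcal S$. Hence, uniformly in $x\in\Z$,
$$
\sum_{\varsigma\in\mathcal S\setminus\{x\}}\log\Big(1+\frac{d}{|x-\varsigma|}\Big)\le Cd^{2/3}\qquad(d\ge0).
$$
Taking $x=m_{n,j}$ and $x=-m_{n,j}-\ell_j$, we get $|\Pi_{n,\ell}(\xi)|\le\exp(C|\xi-m_n|^{2/3})$, uniformly in $n$ and $\ell$.

Consider odd functions $W$ vanishing for $z\notin J'$, with the norm
$$
|W|=\sum_{n,k}e^{|n|^{5/6}+|k|^{5/6}}\|W_{n,k}\|_r .
$$
Define $Q^W$ by $Q^W_\ell(\xi)=\sum_nW_{n,m_n+\ell}U_n^{-1}\Pi_{n,\ell}(\xi)$. Then $Q^WU=W$. Since $|\theta_n|\le|m_n|\le C|n|^{3/4}$ and $4/5<5/6$, we have
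$$
\|U_n^{-1}\|_r\exp(C|m_n|^{2/3}+|m_n|^{5/6})\le C'e^{|n|^{5/6}}.
$$
So $Q^W$ satisfies (\ref{Qb}) with $|W|$ in place of $\|F\|_r^*$. By subadditivity of $|k|^{5/6}$, it follows that $|Q^WV|\le C|W|\,\|V\|_r^*$.

If $C\delta_1\le1/2$, a Neumann series solves $W+Q^WV=F$ with $|W|\le2\|F\|^*_r$. Finally let $Qv=\frac12(Q^Wv+\overline{Q^W\bar v})$. This has all the stated properties, since $U$, $V$ and $F$ are real.\fin

We next approximate $Q$ by the symbols which oscillating potentials can produce. From now on constants may depend on $\kappa$ and $\alpha$. For a large integer $j$ put
\begin{equation}\label{par}
M=j^{99},\qquad\Omega=j^{120},\qquad K=2j^{600},
\end{equation}
and define
\begin{gather*}
\mathcal K_j=\{\pm Ka(1,b)\mid a,b\in\Z,\ 1\le a\le2M,\ 0\le b\le M\}\subset\Lambda_0,\\
\Phi_\nu(\xi)=\kappa^{-2}(|\nu|^2+2\nu\cdot\xi)^{-1}\qquad(\nu\in\mathcal K_j).
\end{gather*}

\begin{Lemma}\label{rat}
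Let $Q$ be as in Lemma \ref{conv}. If $j$ is large, independently of $Q$, there are functions $c_{\ell,\nu}(z)=\overline{c_{-\ell,-\nu}(z)}$ $(\nu\in\mathcal K_j)$, vanishing outside $J'$, such that $\sum_\nu\|c_{\ell,\nu}\|_r\le j^{CM}b_\ell$ and $P_\ell=\sum_\nu c_{\ell,\nu}\Phi_\nu$ satisfies
$$
\|2P_\ell(\xi)-Q_\ell(\xi)\|_r\le M^{-M/5}e^{|\xi|^{5/6}}b_\ell\qquad(\xi\in\R^2,\ |\xi|\le2\Omega).
$$
\end{Lemma}

\noindent
Proof. By (\ref{Qb}) and Cauchy's estimate, the Taylor coefficients of $Q_\ell$ of degree $d\ge1$ have norm at most $b_\ell C^dd^{-3d/2}$. The sum of these norms is at most $Cb_\ell$. Since $|\xi|^d\le(Cd)^{6d/5}e^{|\xi|^{5/6}}$, the terms of degree $d>M$ contribute at most $M^{-M/4}e^{|\xi|^{5/6}}b_\ell$. We shall approximate each monomial of degree $d\le M$ on $|\xi|\le2\Omega$, with error $M^{-M}$, by a combination of the $\Phi_\nu$ with $\nu_1>0$ and coefficients at most $j^{CM}$.

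Fix $\omega=(1,b)$ and put $x=2\omega\cdot\xi/(K|\omega|^2)$, so that $|x|\le4\Omega/K$. For $\nu=Ka\omega$ we have $(a+x)^{-1}=\kappa^2K^2a|\omega|^2\Phi_\nu(\xi)$. Let $Z(x)=\prod_{a=1}^{2M}(1+x/a)$, and let $Z_d$ be the part of $x^dZ$ of degree less than $2M$. The coefficients of $Z$ are positive with sum $2M+1$, and $|Z(x)|\ge1/2$. Hence
$$
\Big|x^d-\frac{Z_d(x)}{Z(x)}\Big|\le6M|x|^{2M},\qquad
\frac{Z_d(x)}{Z(x)}=\sum_{a=1}^{2M}\frac{Z_d(-a)}{Z'(-a)}\frac1{a+x}.
$$
These coefficients are at most $M^{CM}$, because $|Z'(-a)|=(a-1)!(2M-a)!/(2M)!$. Multiplying by $(K|\omega|^2/2)^d$, we approximate $(\xi_1+b\xi_2)^d$ with error at most $(CM^2\Omega^2/K)^M\le(Cj^{-162})^M$.

By Lagrange interpolation at $b=0,\dots,M$, each monomial of degree $d$ is a combination of these powers with coefficients at most $C^M$. This gives the required approximation of monomials.

We thus have coefficients $c'_{\ell,\nu}$ $(\nu_1>0)$ satisfying the two estimates. Put $c_{\ell,\nu}=c'_{\ell,\nu}/2$ and $c_{\ell,-\nu}=\overline{c'_{-\ell,\nu}}/2$. The estimates persist by (\ref{sym}) and $\Phi_{-\nu}(\xi)=\Phi_\nu(-\xi)$.\fin

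\section{Cancellation of the echo by thin layers}\label{s4}

For functions of $(s,z,y)$ vanishing for $s<0$ we use the norms
$$
\tn v_{r,J}=\sup_{\re\tau=1}\|\hat v(\tau)\|_{r,J},\qquad
[v]_{r,J,\sigma'}=\int_0^{\sigma'}\|v(s)\|_{r,J}\,ds\quad(\sigma'\le\sigma).
$$
A term $\delta(s)w(z,y)$ contributes $\|w\|_{r,J}$ to the second norm. By a {\it source} in $J\subset[1,2]$ we mean a function smooth in $z\in\R$ and supported in $J$.

The operator $G$ commutes with $\partial_z$. So by (\ref{G}) it has norm at most $1/2$ on sources, both for $[\,\cdot\,]$ and for $\|\cdot\|_r$ at a fixed $\tau$. If $q(z,y)$ is a source with $\|q\|_r\le1$, then
$$
G_q=(1+Gq)^{-1}G=G-G_q\,q\,G
$$
has norm at most $1$ in the same senses. It is causal in $s$, and $G_q(L+q)d=d$ if $d$ has compact support in $z$.

A {\it cutoff of scale $\mu$} is a real function with $|\partial^N\chi|\le(C/\mu)^NN!^{15/14}$ for all $N$. Such functions are obtained by rescaling a fixed Gevrey cutoff. The norms $\|\cdot\|_2$ of $\chi$, $\chi'$ and $\chi''$ are at most $\exp(C\mu^{-14})$.

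In addition to (\ref{par}), put
\begin{gather*}
\eta_j=e^{-j^{100}},\quad z_j=r_j=1+\frac1j,\quad r_j'=\frac{r_j+r_{j+1}}2,\quad\sigma_j=T-2+\frac1j,\\
I_j=[1,z_j],\qquad J_j=[z_{j+1},z_j].
\end{gather*}
Let $J_j^a$ $(a=1,\dots,5)$ be the interval concentric with $J_j$ of length $a|J_j|/5$. When $j$ is fixed we write $\eta=\eta_j$, and $X\preceq Y$ means $X\le j^{CM}Y$. Note that $j^{CM}=\eta^{-o(1)}$, and that cutoffs of scale $j^{-2}$ have norm $\preceq1$. We call a function {\it high} if its frequencies satisfy $|k|\ge K/2$, and {\it low} if they satisfy $|k|\le2\Omega$.

\begin{Lemma}\label{up}
(1) Let $S$ be a source in $[z_*,2]$, let $w=GS$, and let $1\le r-\mu<r\le2$. Then on $[1,z_*]$
\begin{equation}\label{up1}
\|\hat w_k(\tau)\|_{r-\mu}\le2e^{-c\mu(|\tau|^{7/8}+|k|^{7/8})}\tn S_r.
\end{equation}
If $\chi(s)$ is a cutoff of scale $\mu$ supported in $(-1,2)$, then on the same interval
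\begin{equation}\label{up2}
\|(\chi w)_{n,k}\|_{r-\mu}\le C\mu^{-2}e^{-c\mu(|n|^{7/8}+|k|^{7/8})}\tn S_r.
\end{equation}
(2) Let $j$ be large, fix $\tau$ with $|\tau|\le\Omega$, and let $S(z,y)$ be a high source. On an interval at distance at least $j^{-3}$ from the support of $S$,
\begin{equation}\label{ev}
\|GS\|_r+\|\partial_zGS\|_r\le\eta^2\|S\|_r.
\end{equation}
If $S$ is a source in $J_j^a$ with $a\le4$, there is a source $d$ in $J_j^{a+1}$, with the same frequencies, such that $\|d\|_r\preceq\|S\|_r$ and $\|Ld-S\|_r\le\eta\|S\|_r$.
\end{Lemma}

\noindent
Proof. For $z\le z_*$ the function $\hat w_k$ is a multiple of $e^{(\tau+\lambda)z}$. So (\ref{up1}) follows from (\ref{Th}) and (\ref{lam}). The Fourier transform of $\chi(s)e^s$ is bounded by
$$
C\exp(-c(\mu|\omega|)^{14/15})\le C'\exp(-c\mu|\omega|^{7/8}).
$$
Convolving it with $\hat w_k(1+i\omega)$ gives (\ref{up2}).

In (2) we have $\re\lambda\ge cK$ and $|\tau\pm\lambda|\le2|\lambda|$. At distance $j^{-3}$ the second kernel in (\ref{G}) and its derivative are $O(e^{-cKj^{-3}})$, which gives (\ref{ev}). For the last assertion take $d=\chi GS$. Here $\chi$ is a cutoff of scale $j^{-2}$, supported in $J_j^{a+1}$ and equal to $1$ within distance $j^{-3}$ of $J_j^a$. Then $Ld-S=(2\tau\chi'-2\chi'\partial_z-\chi'')GS$, and (\ref{ev}) applies.\fin

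\noindent
Proof of Proposition \ref{layers}. Let $j_0$ be large. The constants below do not depend on $j$ or $j_0$. For $j\ge j_0$ take a cutoff $\psi_j$ of scale $j^{-2}$, supported in $J_j^4$ and equal to $1$ on $J_j^3$. We fix the even potential once and for all:
$$
\beta_j=\eta_j^{1/4},\qquad g_j^0=\beta_j\sum_{\nu\in\mathcal K_j}e^{i\nu\cdot y},\qquad
g_j=\psi_jg_j^0,\qquad g=\sum_{j\ge j_0}g_j.
$$
Put $g_{j_0-1}=0$ and $g_{\ge j}=\sum_{j'\ge j}g_{j'}$. Then $g_{\ge j}$ is a source in $I_j$, and $\|g_{\ge j}\|_2\preceq\eta_j^{1/4}$.

We construct real odd trigonometric polynomials $h_{j'}$ in $y$ $(j'\ge j_0-1)$ such that
\begin{equation}\label{H1}
h_{j'}\text{ is a source in }J_{j'},\qquad\deg h_{j'}\le j'^{\,800},\qquad\|h_{j'}\|_{r'_{j'}}\le\eta_{j'}^{1/2}.
\end{equation}
Put $q_j=g+\sum_{j'<j}h_{j'}$, and let $u_j$ solve $u_j=u_*-G(q_ju_j)$. For $r\le r'_{j-1}$ we then have $\|q_j\|_r\le1$. By (\ref{t1}) and (\ref{t2}), both norms of $u_j$ on $[1,2]$ are bounded for such $r$. We also require
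\begin{equation}\label{H2}
[u_j^\od]_{r_j,I_j,\sigma_j}\le\eta_j\qquad(j\ge j_0).
\end{equation}

If $h_{j_0-1}=0$, then $u_{j_0}$ is even. So we can choose $h_{j_0-1}\ne0$ so small that (\ref{H1}) holds for it and (\ref{H2}) holds for $j=j_0$. Now assume (\ref{H1}) for $j'<j$ and (\ref{H2}) for $j$. We construct $h_j$ and verify (\ref{H2}) for $j+1$ in four steps.

\medskip\noindent
{\it Step 1. The wave incident on the new layer.} Put $S_j=(q_j-g_{\ge j})u_j$, $v=u_*-GS_j$ and $w=v^\od=-GS_j^\od$. Since $S_j$ is a source in $[z_j,2]$, on $I_j$ we have
\begin{equation}\label{v}
Lv=0,\qquad u_j=v-G(g_{\ge j}u_j).
\end{equation}
Taking odd parts and using (\ref{H2}), we obtain
\begin{equation}\label{w}
[u_j^\od-w]_{r_j,I_j,\sigma_j}\preceq\eta^{5/4},\qquad[w]_{r_j,I_j,\sigma_j}\le2\eta.
\end{equation}

We have $S_{j_0-1}=0$ and $u_{j'+1}-u_{j'}=-G_{q_{j'+1}}(h_{j'}u_{j'})$. Hence for $j'<j$ the increment $S_{j'+1}-S_{j'}$ is a source in $[z_j,2]$ with
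$$
\tn{S_{j'+1}-S_{j'}}_{r'_{j'}}\le C(\|g_{j'}\|_2+\|h_{j'}\|_{r'_{j'}})\le\eta_{j'}^{1/5}.
$$
Fix a cutoff $\chi_0(s)$ of scale $1$, supported in $(-1,2)$ and equal to $1$ on $[0,1]$. Apply Lemma \ref{up}(1) to each increment with $\mu=r'_{j'}-r_{j'+1}\ge cj'^{-2}$. Since $\sup_{x\ge0}(3x^{5/6}-c\mu x^{7/8})\le C\mu^{-20}$, on $I_j$ we get
$$
\|\chi_0GS_j\|^*_{r_j}+\sup_\tau\sum_me^{|m|^{5/6}}\|(G\hat S_j)_m\|_{r_j}
\le\sum_{j'\ge j_0-1}\eta_{j'}^{1/5}e^{Cj'^{\,40}}.
$$
The right side tends to zero as $j_0\to\infty$. Together with (\ref{t1}) and (\ref{lam}), this gives
\begin{equation}\label{vb}
\sup_\tau\sum_me^{|m|^{5/6}}\|\hat v_m(\tau)\|_{r_j,I_j}\le C.
\end{equation}

By Cauchy's estimates, $\|\chi_0V_0\|^*_{2,[1,2]}\le C_1\|V_0\|_{\mathcal O}$ with an absolute constant $C_1$. We choose $\delta_0=\delta_1/(2C_1)$. For large $j_0$, the real even function $V=\chi_0(V_0-\alpha^{-1}GS_j^{\rm ev})$ then satisfies $\|V\|^*_{r_j,I_j}\le\delta_1$, and
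\begin{equation}\label{vU}
v=\delta(s)+\alpha H(s)(U+V)+w\qquad(s<\sigma,\ z\in I_j).
\end{equation}

\medskip\noindent
{\it Step 2. The definition of $h_j$.} Take cutoffs $\phi(z)$ and $\chi(s)$ of scale $j^{-2}$ as follows. The function $\phi$ equals $1$ to the left of $J_j^1$ and $0$ to the right of it. The function $\chi$ is supported in $(-1,\sigma_j)$ and equals $1$ on $[0,\sigma_{j+1}]$. The source which would cancel $w$ is
$$
F=-(L\phi-\phi L)(\chi w)=-(2\phi'\partial_s-2\phi'\partial_z-\phi'')(\chi w).
$$
By (\ref{w}) and (\ref{up2}), with $\bar r=(r_j+r_j')/2$,
$$
\|(\chi w)_{n,k}\|_{\bar r,I_j}\le C\min\big\{\eta,\ j^4\exp(-cj^{-2}(|n|^{7/8}+|k|^{7/8}))\big\}.
$$
Use the first bound for $|n|+|k|\le j^{117}$ and the second elsewhere. We have $117\cdot\frac56<98$ and $117\cdot\frac78-2>100$. So, by (\ref{alg}),
\begin{equation}\label{F}
\|\chi w\|^*_{r_j',I_j}+\|F\|^*_{r_j',I_j}\le\eta\,e^{j^{98}}.
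\end{equation}

Apply Lemma \ref{conv} to $V$ and $F/\alpha$, with $r=r_j'$, $J=I_j$ and $J'=J_j^1$. The resulting $Q$ acts pointwise in $s$, and $Q\delta(s)=0$ because $Q_\ell(0)=0$. By (\ref{vU}), (\ref{Qb}) and (\ref{F}),
\begin{equation}\label{Qv}
Qv=-L(\phi w)+Q(\chi w)\ \ (s<\sigma_{j+1}),\qquad[Q(\chi w)]_{r_j',I_j,\sigma_{j+1}}\preceq\eta^2.
\end{equation}
With the coefficients of Lemma \ref{rat}, define
$$
h_j=\beta_j^{-1}\sum_{|\ell|\le\Omega}\ \sum_{\nu\in\mathcal K_j}c_{\ell,\nu}(z)e^{i(\ell-\nu)\cdot y}.
$$
This is a real odd source in $J_j^1$ with $\|h_j\|_{r_j'}\preceq\eta^{3/4}$. So (\ref{H1}) holds for $j'=j$.

\medskip\noindent
{\it Step 3. The effect of $h_j$ at low time frequencies.} We show that, seen from above, adding $h_j$ has nearly the same effect as adding the source $Qv$. Put
\begin{equation}\label{D}
D=u_{j+1}-u_j-G_{q_{j+1}}Qv=-G_{q_{j+1}}(h_ju_j+Qv).
\end{equation}
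We claim that
\begin{equation}\label{low}
\|\hat D(\tau)\|_{r_j',I_{j+1}}\le\eta M^{-M/6}\qquad(|\tau|\le\Omega).
\end{equation}
Fix such a $\tau$. In this step all norms are $\|\cdot\|_{r_j'}$, and $X\simeq Y$ means $\|X-Y\|\preceq\eta^{5/4}$. Let $v_\Omega$ be the part of $\hat v(\tau)$ with frequencies $|m|\le\Omega$. By (\ref{vb}), $\|\hat v-v_\Omega\|\le C\eta$ on $I_j$.

For $|k|\le2\Omega$ and $\nu\in\mathcal K_j$ define
$$
Ae^{ik\cdot y}=\beta_j\sum_{\nu'\in\mathcal K_j}\Phi_{\nu'}(k)e^{i(k+\nu')\cdot y},\qquad
A'e^{i(k-\nu)\cdot y}=\beta_j\Phi_\nu(-k)e^{ik\cdot y}.
$$
Distinct points of $\mathcal K_j$ are at least $K$ apart. So $A'$ is well defined, and each frequency $k-\nu+\nu'$ is low if $\nu=\nu'$ and high otherwise. Both operators have norm $\preceq\eta^{1/4}$. From $\kappa^2(|k+\nu|^2-|k|^2)\Phi_\nu(k)=1$ we get, on their domains,
\begin{equation}\label{comm}
LA-AL=g_j^0,\qquad(A'L-LA')d=(g_j^0d)^{\rm low}.
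\end{equation}

We first compute $\hat u_j$ on $J_j^1$. By (\ref{v}), on $I_j$ it equals $v_\Omega-G(g_{\ge j}v_\Omega)$ up to an error $\preceq\eta^{1/2}$. By (\ref{comm}) and $Lv_\Omega=0$,
$$
G(g_{\ge j}v_\Omega)=\psi_jAv_\Omega+G\big(g_{\ge j+1}v_\Omega-(L\psi_j-\psi_jL)Av_\Omega\big).
$$
The last source is high, has norm $\preceq1$, and vanishes on $J_j^3$. So (\ref{ev}) gives
\begin{equation}\label{hu}
h_j\hat u_j\simeq h_jv_\Omega-h_jAv_\Omega.
\end{equation}

Applying Lemma \ref{up}(2) twice, we find sources $d_1$ in $J_j^2$ and $d_2$ in $J_j^3$ with
\begin{align*}
Ld_1&\simeq-h_jv_\Omega,&\|d_1\|&\preceq\eta^{3/4},\\
Ld_2&\simeq(h_jAv_\Omega-g_j^0d_1)^{\rm high},&\|d_2\|&\preceq\eta.
\end{align*}
Put $d=d_1+A'd_1+d_2$. On its support $q_{j+1}=g_j^0+h_j$, so $q_{j+1}d\simeq g_j^0d_1$. By (\ref{comm}), $LA'd_1\simeq-A'(h_jv_\Omega)-(g_j^0d_1)^{\rm low}$. Adding these relations and using (\ref{hu}), we obtain
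\begin{equation}\label{app}
(L+q_{j+1})d\simeq-h_j\hat u_j-\big\{(h_jAv_\Omega)^{\rm low}+A'(h_jv_\Omega)\big\}.
\end{equation}
By the definitions, the expression in braces is
$$
\sum_{|\ell|,|m|\le\Omega}\big(P_\ell(m)+P_\ell(-m-\ell)\big)\hat v_me^{i(m+\ell)\cdot y}.
$$
By Lemma \ref{rat}, the first symmetry in (\ref{sym}), (\ref{Qb}) and (\ref{vb}), this differs from $Q\hat v$ by at most $C(M^{-M/5}+\eta^{1/2})\|F\|^*$. Here $\eta^{1/2}$ accounts for the terms with $|\ell|>\Omega$ or $|m|>\Omega$.

Apply $G_{q_{j+1}}$ to (\ref{app}) and use (\ref{F}). This gives $\|\hat D-d\|\le\eta M^{-M/6}$. Since $d=0$ on $I_{j+1}$, we have proved (\ref{low}).

\medskip\noindent
{\it Step 4. The new error.} By (\ref{D}), on $I_{j+1}$ we have $D=GS-G(g_{\ge j+1}D)$, where
$$
S=-h_ju_j-Qv-(q_{j+1}-g_{\ge j+1})D.
$$
This is a source in $[z_{j+1},2]$, and $\tn S_{r_j'}\le C$ by (\ref{Qb}) and (\ref{vb}). Hence (\ref{up1}) gives, for all $\tau$,
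$$
\|\hat D(\tau)\|_{r_{j+1},I_{j+1}}\le2\|G\hat S(\tau)\|_{r_{j+1},I_{j+1}}\le j^C\exp(-cj^{-2}|\tau|^{7/8}).
$$
The integral of this over $|\tau|>\Omega$ is at most $\eta^2$, since $j^{-2}\Omega^{7/8}=j^{103}$. By (\ref{low}) and the inversion formula,
\begin{equation}\label{Db}
[D]_{r_{j+1},I_{j+1},\sigma_{j+1}}\le\eta M^{-M/7}.
\end{equation}

The function $\phi\hat w_k$ is a multiple of $e^{(\tau+\lambda)z}$ to the left of $J_j^1$ and vanishes to the right. Therefore $GL(\phi w)=\phi w$. By (\ref{D}), (\ref{Qv}) and causality, for $s<\sigma_{j+1}$ we have
$$
u_{j+1}=u_j-\phi w+D+G_{q_{j+1}}\big(q_{j+1}\phi w+Q(\chi w)\big).
$$
Here $q_{j+1}\phi=(g_{\ge j}+h_j)\phi$ has norm $\preceq\eta^{1/4}$, and $\phi=1$ on $I_{j+1}$. Taking odd parts and using (\ref{w}), (\ref{Qv}) and (\ref{Db}), we find
$$
[u_{j+1}^\od]_{r_{j+1},I_{j+1},\sigma_{j+1}}\le j^{CM}\eta_j^{5/4}+\eta_jM^{-M/7}.
$$
For large $j$ the right side is at most $\eta_je^{-200M}\le\eta_{j+1}$. This is (\ref{H2}) for $j+1$, and the induction is complete.

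\medskip
Finally put $h=\sum_{j\ge j_0-1}h_j$. The $C^N$ norms of $g_j$ and $h_j$ are at most $C_Nj^{800N}\eta_j^{1/5}$. So $g$ and $h$ are smooth, and for large $j_0$ they have the required size and support. We have $h\ne0$, because $h=h_{j_0-1}$ on $J_{j_0-1}$. The solution $u$ of (\ref{LS}) satisfies
$$
[u-u_j]_{1,[1,2],\sigma}\le C\|g+h-q_j\|_1\longrightarrow0.
$$
By (\ref{H2}), $u^\od=0$ for $z=1$ and $s<T-2$. This proves Proposition \ref{layers}, and with it Theorem \ref{main}.\fin

\begin{thebibliography}{99}
\bibitem{AB} S. Alinhac and M. S. Baouendi, A non uniqueness result for operators of principal type, Math. Z. {\bf 220} (1995), 561--568.
\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of multidimensional inverse problems, Soviet Math. Dokl. {\bf 24} (1981), 244--247.
\bibitem{IK} M. Ikehata and M. Kawashita, On finding a buried obstacle in a layered medium via the time domain enclosure method, Inverse Probl. Imaging {\bf 12} (2018), 1173--1198.
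\bibitem{IKW} M. Ikehata, M. Kawashita and W. Kawashita, A study on finding a buried obstacle in a layered medium having the influence of the total reflection phenomena via the time domain enclosure method, arXiv:1807.02318.
\bibitem{In} A. E. Ingham, Some trigonometrical inequalities with applications to the theory of series, Math. Z. {\bf 41} (1936), 367--379.
\bibitem{KK1} M. Kawashita and W. Kawashita, The shortest lengths and the enclosure method for time dependent problems, arXiv:2310.11720.
\bibitem{KK2} M. Kawashita and W. Kawashita, Asymptotic behavior of the indicator function in the inverse problem of the wave equation for media with multiple types of cavities, arXiv:2402.13012.
\bibitem{Kl} M. V. Klibanov, An inverse problem with single measurement generated by a plane wave, preprint, mp\_arc 11-68 (2011).
\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. {\bf 60} (1954), 383--396.
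\bibitem{RSa} Rakesh and P. Sacks, Uniqueness for a hyperbolic inverse problem with angular control on the coefficients, arXiv:1012.3673.
\bibitem{RS} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, Inverse Problems {\bf 36} (2020), 035005; arXiv:1901.05402.
\bibitem{Ra} A. G. Ramm, Examples of nonuniqueness for an inverse problem of geophysics, Appl. Math. Lett. {\bf 8} (1995), no. 4, 87--90.
\bibitem{R1} V. G. Romanov, Local solvability of some multidimensional inverse problems for equations of hyperbolic type, Differ. Equ. {\bf 25} (1989), 203--209.
\bibitem{R2} V. G. Romanov, Investigation Methods for Inverse Problems, VSP, Utrecht, 2002.
\bibitem{SS} P. Sacks and W. Symes, Uniqueness and continuous dependence for a multidimensional hyperbolic inverse problem, Comm. Partial Differential Equations {\bf 10} (1985), 635--676.
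\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Relation between the Anderson and Kondo Hamiltonians, Phys. Rev. {\bf 149} (1966), 491--492.
\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. {\bf 15} (1964), 625--626.
\end{thebibliography}
\end{document}
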